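\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\inv}{inv}
\def\mo{\mathscr{O}}
\def\mt{\mathscr{T}}
\def\X{\mathbb{X}}
\def\Z{\mathbb{Z}}
\def\Fq{\mathbb{F}_q}
\def\bH{\mathbf{H}}
\def\bDH{\mathbf{DH}}
\def\hU{\widehat{U}}

\begin{document}

\title[Drinfeld's presentation, one branch at a time]{Drinfeld's presentation in the Hall algebra of a weighted projective line, one branch at a time}
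\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Jiang and Xiao exhibited elements of the double Hall algebra of a weighted projective line which satisfy Drinfeld's relations for the associated star-shaped graph. We give a short proof of their theorem. The simple sheaves of one branch and two line bundles yield Chevalley generators of $U_v(\widehat{\mathfrak{sl}}_{p+1})$. Hence the Drinfeld--Beck theorem in type $A$, which the original proof applies to a branch, applies to the branch together with the central vertex. The resulting homomorphisms glue, and we compute their values explicitly. We keep the central element throughout.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A quantum affine algebra has two presentations, one by Chevalley generators and one by Drinfeld's loop generators \cite{Dr}. Their equivalence is the Drinfeld--Beck theorem \cite{Be,J,Da}. The second presentation makes sense for every symmetric Kac--Moody algebra $\mathfrak g$, and defines the quantum loop algebra $U_v(\mathcal L\mathfrak g)$.

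\subsection{}
Hall algebras of quivers realize the first presentation \cite{R,Gr,X}, and Hall algebras of curves lead to the second. Kapranov \cite{K} discovered this for the projective line. Schiffmann \cite{S} extended it to a weighted projective line $\X$ of weights $p_1,\dots,p_n$, for one half of the quantum loop algebra of a star-shaped graph. Dou, Jiang and Xiao \cite[Theorem 5.5]{DJX} then wrote down all the Drinfeld generators in the double Hall algebra $\bDH(\Coh(\X))$ and proved all the relations.

\subsection{}
Their proof applies the Drinfeld--Beck theorem for $\widehat{\mathfrak{sl}}_{p_i}$ to the $i$th branch, and takes the explicit generators on that branch from Hubery's preprint \cite{H}. Most of the work is to attach the central vertex. Several families of relations are imported from \cite{S}, and the rest occupy the twenty lemmas of \cite[\S\S7--8]{DJX}. Later work on $\imath$Hall algebras \cite{LR} divides the problem in the same way, and there too the main task is to verify the relations between the central vertex and its neighbours.

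\subsection{}
In this paper we remove that task. Let $S_1,\dots,S_{p-1}$ be the simple sheaves of the $i$th branch, where $p=p_i$. The objects
\[
\mo,\ S_1,\ \dots,\ S_{p-1},\ \mo(-\vec x_i)[1]
\]
form a cycle, and one calculation for the quiver $A_2$ shows that they give Chevalley generators of $U_v(\widehat{\mathfrak{sl}}_{p+1})$. So the same Drinfeld--Beck theorem, in rank one higher, covers the branch \emph{and} the central vertex. A Drinfeld relation involves at most two vertices, and different branches commute. Thus all relations follow.

What remains is to compute the generators. At the central vertex this is done by twisting with $\mo(\vec c)$. On the branches we give an elementary proof of Hubery's formulas. Besides the basic theory of $\Coh(\X)$ and of double Hall algebras, we use only the Drinfeld--Beck theorem in type $A$ and the classical identity \eqref{Mac} for Hall--Littlewood functions. The original proof relies on both. We use no result of \cite{DJX}, \cite{S}, \cite{H} or \cite{H1}.

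The closest precedent is the theorem of Burban and Schiffmann \cite{BS} that, for $\mathbb P^1$, the Drinfeld--Beck isomorphism is induced by a derived equivalence. Applying that isomorphism to subdiagrams of finite type is also a familiar device for quantum toroidal algebras, cf.\ \cite{L}.

\subsection{}
Sections \ref{sec hall}--\ref{sec coh} contain the background on Hall algebras, quantum loop algebras and coherent sheaves. The theorem is stated in Section \ref{sec main}. We treat one branch in Section \ref{sec branch}, glue the branches in Section \ref{sec glue}, and compute the generators in the tubes in Section \ref{sec tube}. Section \ref{sec rem} relates the argument to derived equivalences.

\section{Hall algebras and their doubles}\label{sec hall}

Throughout, $v=\sqrt q$, $[r]=(v^r-v^{-r})/(v-v^{-1})$ and $[a,b]_t=ab-tba$. We call $a,b$ a \emph{Serre pair} if $a^2b-[2]aba+ba^2=0=b^2a-[2]bab+ab^2$, that is, if
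\[
[a,[a,b]_{v^{-1}}]_v=0=[[a,b]_{v^{-1}},b]_v.
\]

\subsection{The Hall algebra}
Let $\mathscr A$ be an essentially small, $\Fq$-linear, hereditary abelian category with finite $\Hom$ and $\Ext^1$ groups. On its Grothendieck group we have the forms $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ and $(M,N)=\langle M,N\rangle+\langle N,M\rangle$. The Hall algebra $\bH(\mathscr A)$ has a $\mathbb C$-basis $u_M$ indexed by the isomorphism classes, and
\[
u_Au_B=v^{\langle A,B\rangle}\sum_M g^M_{AB}u_M,
\]
where $g^M_{AB}$ counts the subobjects of $M$ isomorphic to $B$ with quotient isomorphic to $A$. Put $\bar u_M=|\Aut M|\,u_M$.

\subsection{The double Hall algebra}
The reduced Drinfeld double $\bDH(\mathscr A)$ is generated by two copies $\bH^\pm$ of $\bH(\mathscr A)$ and the group algebra $\mathbf T=\bigoplus\mathbb CK_\mu$ of the Grothendieck group. Its relations are $K_\mu u^\pm_M=v^{\pm(\mu,M)}u^\pm_MK_\mu$ and
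\begin{equation}\label{D}
\sum_{f:M\to N}v^{\epsilon(f)}\,\bar u^-_{\cok f}K_{\im f}^{-1}\,\bar u^+_{\ker f}
=\sum_{g:N\to M}v^{\epsilon(g)}\,\bar u^+_{\cok g}K_{\im g}\,\bar u^-_{\ker g},
\end{equation}
where $\epsilon(f)=\langle\cok f,\im f\rangle+\langle\im f,\ker f\rangle$. This is the usual relation (\cite{X}, \cite[\S2]{BS2}) with Green's coproduct and pairing written out, because $|\Aut I|\,g^N_{AI}\,g^M_{IB}$ counts the maps $M\to N$ with image $I$, kernel $B$ and cokernel $A$. Multiplication $\bH^+\otimes\mathbf T\otimes\bH^-\to\bDH(\mathscr A)$ is bijective (loc.\ cit.). We identify $\bH(\mathscr A)$ with $\bH^+$.

The relations are symmetric, so there is an algebra involution $\omega$ with $\omega(u^\pm_M)=u^\mp_M$ and $\omega(K_\mu)=K_{-\mu}$. Call $M$ and $N$ \emph{orthogonal} if $\Hom$ and $\Ext^1$ between them vanish in both directions. In that case $u^\pm_M,K_M$ commute with $u^+_N,u^-_N,K_N$.

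\subsection{Exceptional objects}
An object $N$ is \emph{exceptional} if $\End N=\Fq$ and $\Ext^1(N,N)=0$. Let $N$ be exceptional. Suppose that all nonzero maps $N\to M$ are injective and all nonzero maps $M\to N$ are surjective. Separating the terms $f=0$ and $g=0$ in \eqref{D} gives
\begin{equation}\label{comm}
[\bar u^+_M,-vu^-_N]=\frac{v^{\langle M,N\rangle}}{q-1}\sum_{0\ne g:N\to M}\bar u^+_{\cok g}K_N
-\frac{v^{\langle N,M\rangle}}{q-1}\sum_{0\ne f:M\to N}K_N^{-1}\bar u^+_{\ker f}.
\end{equation}
In particular
\begin{equation}\label{sl2}
[u^+_N,-vu^-_N]=\frac{K_N-K_N^{-1}}{v-v^{-1}}.
\end{equation}

\begin{Lem}\label{A2}
Let $0\to B\to M\to A\to0$ be a non-split exact sequence with $A,B$ exceptional, $\Ext^1(A,B)=\Fq$ and $\Hom(A,B)=\Hom(B,A)=\Ext^1(B,A)=0$. Put
\[
(w_1,\dots,w_5)=(u^+_B,\ u^+_M,\ u^+_A,\ vu^-_BK_B^{-1},\ vu^-_MK_M^{-1}).
\]
Then for $a=1,2,3$ the elements $w_a,w_{a+2}$ form a Serre pair, and
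\[
[w_{a+2},w_a]_{v^{-1}}=v^{-1}w_{a+1},\qquad [w_a,\omega(w_{a+2})]=0.
\]
\end{Lem}

\begin{proof}
By the long exact sequences, $\Hom(B,M)=\Hom(M,A)=\End M=\Fq$, and the other $\Hom$ and $\Ext^1$ groups between $M$ and $A$ or $B$ vanish. Hence
\begin{gather*}
u_Bu_A=u_{A\oplus B},\qquad u_Au_B=v^{-1}(u_{A\oplus B}+u_M),\\
u_Mu_B=qu_{B\oplus M}=vu_Bu_M,\qquad u_Au_M=qu_{M\oplus A}=vu_Mu_A,
\end{gather*}
and \eqref{comm} gives
\[
[u^+_A,u^-_B]=0,\qquad [u^-_B,u^+_M]=v^{-1}u^+_AK_B,\qquad [u^+_M,u^-_A]=v^{-1}K_A^{-1}u^+_B.
\]
As $(M,A)=(M,B)=1=-(A,B)$, these identities and their images under $\omega$ say that $[w_{a+2},w_a]_{v^{-1}}=v^{-1}w_{a+1}$ for $a\le3$ and $[w_{a+1},w_a]_v=0$ for $a\le4$. The Serre relations follow. Finally, $[w_1,\omega(w_3)]=0$, $[w_2,\omega(w_4)]=v[w_2,w_1]_vK_B=0$ and $[w_3,\omega(w_5)]=v[w_3,w_2]_vK_M=0$.
\end{proof}

\section{Quantum loop algebras and the Drinfeld--Beck theorem}\label{sec loop}

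\subsection{Quantum loop algebras}
For a sequence $(a_r)_{r\ge1}$ in an algebra, write
\[
\mathcal E(a_\bullet;z)=\exp\Big((v-v^{-1})\sum_{r\ge1}a_rz^r\Big).
\]
Let $\Gamma$ be a tree, with Cartan matrix $(a_{st})$ and Kac--Moody algebra $\mathfrak g$. The $\mathbb C$-algebra $\hU(\Gamma)$ has central generators $\gamma^{\pm1}$ and, at each vertex $s$, generators $x^\pm_{s,k}$, $h_{s,r}$, $K_s^{\pm1}$ ($k,r\in\Z$, $r\neq0$). The relations are
\begin{gather}
[K_s,K_t]=[K_s,h_{t,r}]=0,\qquad K_sx^\pm_{t,k}K_s^{-1}=v^{\pm a_{st}}x^\pm_{t,k},\\
[h_{s,r},h_{t,m}]=\delta_{r,-m}\frac{[ra_{st}]}{r}\,\frac{\gamma^r-\gamma^{-r}}{v-v^{-1}},\\
[h_{s,r},x^\pm_{t,k}]=\pm\frac{[ra_{st}]}{r}\,\gamma^{(r\mp|r|)/2}x^\pm_{t,k+r},\label{hx}\\
[x^+_{s,k},x^-_{t,l}]=\delta_{st}\frac{\gamma^{-l}\psi_{s,k+l}-\gamma^{-k}\varphi_{s,k+l}}{v-v^{-1}},\label{xx}\\
[x^\pm_{s,k+1},x^\pm_{t,l}]_{v^{\pm a_{st}}}+[x^\pm_{t,l+1},x^\pm_{s,k}]_{v^{\pm a_{st}}}=0,
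\end{gather}
together with $[x^\pm_{s,k},x^\pm_{t,l}]=0$ if $a_{st}=0$ and, if $a_{st}=-1$,
\begin{equation}
\Sym_{k_1,k_2}\big(x^\pm_{s,k_1}x^\pm_{s,k_2}x^\pm_{t,l}-[2]x^\pm_{s,k_1}x^\pm_{t,l}x^\pm_{s,k_2}+x^\pm_{t,l}x^\pm_{s,k_1}x^\pm_{s,k_2}\big)=0.
\end{equation}
Here $\sum_{k\in\Z}\psi_{s,k}z^k=K_s\mathcal E(h_{s,\bullet};z)$ and $\sum_{k\in\Z}\varphi_{s,-k}z^k=K_s^{-1}\mathcal E(-h_{s,-\bullet};z)$. The quotient by $\gamma-1$ is the algebra $U_v(\mathcal L\mathfrak g)$ of \cite{DJX}.

The relations are preserved by the algebra involution
\[
\omega:\quad x^\pm_{s,k}\mapsto-v^{\mp1}x^\mp_{s,-k},\quad h_{s,r}\mapsto-h_{s,-r},\quad K_s\mapsto K_s^{-1},\quad\gamma\mapsto\gamma^{-1}.
\]

\subsection{Generators}\label{gen}
Suppose $a_{st}\ne0$. By \eqref{hx}, each $x^\pm_{t,k}$ arises from $x^\pm_{t,0}$ by repeated commutators with $h_{s,1}$ or $h_{s,-1}$, up to a nonzero scalar and a power of $\gamma$. By \eqref{xx}, each $h_{t,r}$ is a polynomial in the $x^\pm_{t,k}$, $K_t^{\pm1}$ and $\gamma^{\pm1}$. For $r=\pm1$ only $x^\pm_{t,0}$, $x^-_{t,1}$ and $x^+_{t,-1}$ are needed among the $x^\pm_{t,k}$. So for any fixed vertex $\ast$, the algebra $\hU(\Gamma)$ is generated by $\gamma^{\pm1}$, $x^-_{\ast,1}$, $x^+_{\ast,-1}$ and all $x^\pm_{s,0}$, $K_s^{\pm1}$.

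A $v^{-1}$-commutator can be undone. Suppose that $[E,F]=(K-K^{-1})/(v-v^{-1})$, $[E,b]=0$ and $Kb=vbK$ in some algebra. Then
\begin{equation}\label{undo}
[E,[F,b]_{v^{-1}}]=[[E,F],b]_{v^{-1}}=bK.
\end{equation}

\subsection{The Drinfeld--Beck theorem in type $A$}
Let $p\ge2$ and let $\Gamma$ be the chain with consecutive vertices $\ast,1,\dots,p-1$. Close it to a cycle by one more vertex $e$. Elements $E_s,F_s,K_s^{\pm1}$ indexed by the cycle satisfy the \emph{Chevalley relations} of $U_v(\widehat{\mathfrak{sl}}_{p+1})$ if the $K_s$ commute,
\[
K_sE_t=v^{a_{st}}E_tK_s,\qquad K_sF_t=v^{-a_{st}}F_tK_s,\qquad [E_s,F_t]=\delta_{st}\frac{K_s-K_s^{-1}}{v-v^{-1}},
\]
and $E_s,E_t$ (likewise $F_s,F_t$) form a Serre pair for adjacent $s,t$ and commute otherwise. In $\hU(\Gamma)$ put
\[
X^\pm=[x^\pm_{p-1,0},\dots,[x^\pm_{2,0},[x^\pm_{1,0},x^\pm_{\ast,\mp1}]_{v^{-1}}]_{v^{-1}}\dots]_{v^{-1}}.
\]

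\begin{Thm}[Drinfeld, Beck]\label{Beck}
Let elements $E_s,F_s,K_s^{\pm1}$ of a $\mathbb C$-algebra $D$ satisfy the Chevalley relations of $U_v(\widehat{\mathfrak{sl}}_{p+1})$. Then there is a homomorphism $\phi:\hU(\Gamma)\to D$ which sends $x^+_{s,0},x^-_{s,0},K_s$ to $E_s,F_s,K_s$ for $s\ne e$, and satisfies
\[
\phi(\gamma)=K_\ast K_1\cdots K_{p-1}K_e,\qquad\phi(X^-)=E_eK_e^{-1},\qquad\phi(X^+)=(-v)^{1-p}K_eF_e.
\]
\end{Thm}

See \cite{Dr,Be,Da}. The formulas are those of \cite[Theorem 2.2]{J}; they are stated in our normalization in \cite[\S3.1]{L}.

\begin{remark}
These sources give an isomorphism $\hU(\Gamma)\simeq U_{\mathbf v}(\widehat{\mathfrak{sl}}_{p+1})$ for an indeterminate $\mathbf v$. As in \cite{DJX}, we use it at $\sqrt q$, which is justified as follows. Let $\mathcal R$ be the local ring of $\mathbb C[\mathbf v]$ at $\sqrt q$, and let $U_{\mathcal R}$ be defined over $\mathcal R$ by the Chevalley relations. The weight spaces of its two halves have the same dimension at $\sqrt q$ as generically (see \cite{SV}). So they are free, and $U_{\mathcal R}\subset U_{\mathbf v}(\widehat{\mathfrak{sl}}_{p+1})$ by the triangular decomposition. By \eqref{undo} and \ref{gen}, where only units of $\mathcal R$ are inverted, all Drinfeld generators lie in $U_{\mathcal R}$. Now reduce modulo $\mathbf v-\sqrt q$.
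\end{remark}

\section{Coherent sheaves on weighted projective lines}\label{sec coh}

The facts in this section are standard \cite{GL,GL2}. Let $\X$ be the weighted projective line over $\Fq$ with weights $p_1,\dots,p_n\ge2$ at rational points $\lambda_1,\dots,\lambda_n$ of $\mathbb P^1$. Points of weight one are treated as ordinary points, and $n=0$ is allowed. Section \ref{sec hall} applies to $\Coh(\X)$.

\subsection{Torsion sheaves}
The torsion sheaves supported at a closed point $x\in\mathbb P^1$ form a category $\mt_x$. Sheaves with disjoint supports are orthogonal. Write $\rep_0(C_l)$ for the category of nilpotent representations of the cyclic quiver with $l$ vertices. If $x$ is ordinary of degree $d$, then $\mt_x$ is $\rep_0(C_1)$ over $\mathbb F_{q^d}$, and $S_x(a)$ denotes its indecomposable of length $a$.

The tube $\mt_{\lambda_i}$ is $\rep_0(C_{p_i})$, with simple objects $S^i_j$ ($j\in\Z/p_i$). When $i$ is fixed we omit it. The indecomposables are the uniserial objects $S_j(a)$, with factors $S_j,S_{j-1},\dots,S_{j-a+1}$ from top to socle. The space $\Ext^1(M,N)$ is dual to $\Hom(N,\tau M)$, where $\tau S_j(a)=S_{j-1}(a)$. The class $\delta=\sum_j[S_j]$ is independent of $i$ and lies in the radical of $(-,-)$, so $K_\delta$ is central. Put
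\[
S_{\lambda_i}(a)=S_0(ap),\qquad R_j=S_0(p-j)\quad(0\le j<p).
\]

\subsection{Subcategories of a tube}\label{subtube}
For $1\le l\le p$, let $\mt_l\subset\mt_{\lambda_i}$ consist of the $M$ with $\Hom(S_j,M)=\Ext^1(S_j,M)=0$ for $l<j\le p$. Equivalently, the socle of $M$ involves only $S_1,\dots,S_l$ and its top only $S_0,\dots,S_{l-1}$. This subcategory is closed under kernels, cokernels and extensions. It is equivalent to $\rep_0(C_l)$, with simple objects $S_1,\dots,S_{l-1},R_{l-1}$. The indecomposables of $\mt_1$ are the $S_{\lambda_i}(a)$. Since $\langle S_j,\delta\rangle=0$, an object of class $r\delta$ lies in $\mt_l$ as soon as it satisfies the condition on the socle.

\subsection{Line bundles}\label{lines}
The line bundles $\mo(\vec x)$ are indexed by the abelian group generated by $\vec c,\vec x_1,\dots,\vec x_n$ with $p_i\vec x_i=\vec c$. They are exceptional, and nonzero maps between them are injective. For a line bundle $L$ and a torsion sheaf $M$ we have $\Hom(M,L)=\Ext^1(L,M)=0$. For $L=\mo(k\vec c+m\vec x_i)$,
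\[
\dim\Hom(L,S^i_j)=\delta_{j,m},\qquad\dim\Ext^1(S^i_j,L)=\delta_{j,m+1},
\]
with indices modulo $p_i$. Thus Lemma \ref{A2} applies to the exact sequences
\begin{equation}\label{seq}
0\to\mo(k\vec c+(j-1)\vec x_i)\to\mo(k\vec c+j\vec x_i)\to S^i_j\to0.
\end{equation}

The twist by $\vec c$ is an autoequivalence which fixes each torsion sheaf up to isomorphism. We have $[\mo(r\vec c)]=[\mo]+r\delta$ and $\langle\mo(r\vec c),\mo\rangle=1-r$. The nonzero maps $\mo\to\mo(r\vec c)$, up to scalars, correspond to the effective divisors $\sum a_xx$ of degree $r$ on $\mathbb P^1$, and the cokernel is $\bigoplus_xS_x(a_x)$.

\section{Main result}\label{sec main}

\subsection{}
Let $x\in\mathbb P^1$ be a closed point of degree $d$. For a partition $\mu$ put $S_x(\mu)=\bigoplus_bS_x(\mu_b)$. Following \cite{S}, define for $r\geq1$
\[
\mathbf h_{r,x}=\frac{d\,[r]}{r}\sum_{|\mu|=r/d}\ \prod_{b=1}^{\ell(\mu)-1}(1-q^{bd})\,u_{S_x(\mu)},\qquad T_r=\sum_x\mathbf h_{r,x},
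\]
where $\mathbf h_{r,x}=0$ if $d\nmid r$. Under Hall's isomorphism with symmetric functions, the sum over $\mu$ is the power sum $\mathsf p_{r/d}$, and $q^{-ad}\bar u_{S_x(a)}$ is the Hall--Littlewood function $Q_{(a)}$ with parameter $t=q^{-d}$. The identity $\sum_aQ_{(a)}y^a=\exp\sum_m(1-t^m)\mathsf p_my^m/m$ at $y=(vz)^d$ therefore reads
\begin{equation}\label{Mac}
\mathcal E(\mathbf h_{\bullet,x};z)=\sum_{a\ge0}\bar u_{S_x(a)}(v^{-1}z)^{ad}.
\end{equation}
See \cite[III, (2.10), (3.4) and \S7, Example 2]{Ma}.

\subsection{}
Let $\mathcal M^i_{l,\alpha}$ be the set of isomorphism classes of objects of $\mt_{\lambda_i}$ of class $\alpha$ whose socle embeds in $S^i_1\oplus\dots\oplus S^i_l$. Hubery's elements $\pi^i_{l,r}$ ($1\le l\le p_i$, $r\ge1$) are defined by
\[
\mathcal E(\pi^i_{l,\bullet};z)=\Pi^i_l(z):=\sum_{r\ge0}(-v^{-l}z)^r\sum_{M\in\mathcal M^i_{l,r\delta}}(-1)^{\dim\End M}\bar u_M.
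\]
In the notation of \cite[5.4]{DJX}, this series is $C_l(v^lz)$. Put $\pi^i_{0,r}=0$, and note that $\pi^i_{1,r}=\mathbf h_{r,\lambda_i}$ by \eqref{Mac}. For $1\le j<p_i$ put
\[
\eta^+_{i,j}=v^{1-j}\sum_{M\in\mathcal M^i_{j+1,\delta-[S^i_j]}}(1-q)^{\dim\End M-1}u^+_MK_{S^i_j},\qquad\eta^-_{i,j}=-v^{-1}\omega(\eta^+_{i,j}).
\]
The copies of $T_r$ and $\pi^i_{l,r}$ in $\bH^\pm$ are denoted by $T^\pm_r$ and $\pi^{\pm i}_{l,r}$.

\subsection{}
Let $\Gamma_i$ be the chain with vertices $\ast,[i,1],\dots,[i,p_i-1]$. The star-shaped graph $\Gamma$ consists of these chains joined at $\ast$. The \emph{double composition algebra} $\mathbf{DC}(\Coh(\X))$ is the subalgebra generated by $\mathbf T$ and all $u^\pm_{\mo(k\vec c)}$, $T_r^\pm$ and $u^\pm_{S^i_j}$ ($j\in\Z/p_i$).

\begin{Thm}\label{main}
There is an algebra homomorphism $\Xi:\hU(\Gamma)\to\bDH(\Coh(\X))$ such that $\gamma\mapsto K_\delta$, $K_\ast\mapsto K_{\mo}$, $K_{[i,j]}\mapsto K_{S^i_j}$ and, for $k\in\Z$ and $r\ge1$,
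\begin{gather}
x^+_{\ast,k}\mapsto u^+_{\mo(k\vec c)},\qquad x^-_{\ast,k}\mapsto-vu^-_{\mo(-k\vec c)},\qquad h_{\ast,\pm r}\mapsto\pm T^\pm_r,\label{m1}\\
x^+_{[i,j],0}\mapsto u^+_{S^i_j},\qquad x^-_{[i,j],0}\mapsto-vu^-_{S^i_j},\label{m2}\\
h_{[i,j],\pm r}\mapsto\pm\big(\pi^{\pm i}_{j+1,r}-(v^r+v^{-r})\pi^{\pm i}_{j,r}+\pi^{\pm i}_{j-1,r}\big),\label{m3}\\
x^-_{[i,j],1}\mapsto K_\delta^{-1}\eta^+_{i,j},\qquad x^+_{[i,j],-1}\mapsto K_\delta\,\eta^-_{i,j}.\label{m4}
\end{gather}
Its image is $\mathbf{DC}(\Coh(\X))$.
\end{Thm}

The proof occupies Sections \ref{sec branch}--\ref{sec tube}.

\begin{remark}
(1) Setting $\gamma=K_\delta=1$ gives \cite[Theorem 5.5]{DJX}. The other elements $x^\pm_{[i,j],k}$ listed there are defined from those above by instances of \eqref{hx}, so they too are the images of the corresponding generators.

(2) The statement in \cite{DJX} uses the relations with zero central charge, and has to be read modulo $K_\delta-1$: compare \eqref{sl2} for $N=\mo(\vec c)$ with \eqref{xx}. Also, for $d>1$ the scalar in the definition of $\mathbf h_{r,x}$ in \cite[5.2]{DJX} has to be read as $d[r]/r$. This value is forced by \eqref{xx} and \eqref{theta} below.
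\end{remark}

\section{Relations along one branch}\label{sec branch}

Fix $i$, and write $j$ for the vertex $[i,j]$ and $\vec x$ for $\vec x_i$.

\subsection{Chevalley generators}
Put $L=\mo(-\vec x)$ and, for $1\le j<p$,
\begin{align*}
E_\ast&=u^+_{\mo},&F_\ast&=-vu^-_{\mo},&K_\ast&=K_{\mo},\\
E_j&=u^+_{S_j},&F_j&=-vu^-_{S_j},&K_j&=K_{S_j},\\
E_e&=(-1)^pvu^-_LK_L^{-1},&F_e&=(-1)^{p-1}K_Lu^+_L,&K_e&=K_L^{-1}.
\end{align*}

\begin{Prop}\label{Chev}
These elements satisfy the Chevalley relations of $U_v(\widehat{\mathfrak{sl}}_{p+1})$, and $K_\ast K_1\cdots K_{p-1}K_e=K_\delta$.
\end{Prop}

\begin{proof}
The classes $[\mo],[S_1],\dots,[S_{p-1}],-[L]$ have sum $\delta$, and their Gram matrix for $(-,-)$ is the Cartan matrix of the cycle. This gives the assertions on the $K_s$, and \eqref{sl2} gives $[E_s,F_s]$. Sheaves at distinct non-adjacent vertices are orthogonal. For each edge $s,t$, the elements $E_s,E_t$ are, up to sign, a pair $w_a,w_{a+2}$ of Lemma \ref{A2}:
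\[
\begin{array}{c|c|c}
s,\ t&(B,M,A)&a\\ \hline
\ast,\ 1&(\mo,\ \mo(\vec x),\ S_1)&1\\
j-1,\ j\quad(2\le j<p)&(S_{j-1},\ S_j(2),\ S_j)&1\\
\ast,\ e&(L,\ \mo,\ S_0)&2\\
p-1,\ e&(\mo(-2\vec x),\ L,\ S_{p-1})&3
\end{array}
\]
Each $F_s$ is a multiple of $\omega(E_s)$. So that lemma and its image under $\omega$ give the remaining relations.
\end{proof}

Theorem \ref{Beck} now provides a homomorphism $\phi_i:\hU(\Gamma_i)\to\bDH(\Coh(\X))$.

\subsection{The central vertex}

\begin{Lem}\label{first}
We have $\phi_i(x^-_{\ast,1})=-vu^-_{\mo(-\vec c)}$, $\phi_i(x^+_{\ast,-1})=u^+_{\mo(-\vec c)}$ and $\phi_i\omega=\omega\phi_i$.
\end{Lem}

\begin{proof}
For $0\le j<p$ put $L_j=\mo(j\vec x-\vec c)$, so that $L_{p-1}=L$. Define
\[
b_0=\phi_i(x^-_{\ast,1}),\qquad b_j=[F_j,b_{j-1}]_{v^{-1}},\qquad b'_j=(-1)^{j+1}vu^-_{L_j}.
\]
Lemma \ref{A2} for \eqref{seq} gives $b'_j=[F_j,b'_{j-1}]_{v^{-1}}$, and Theorem \ref{Beck} gives $b_{p-1}=b'_{p-1}$. Both $b=b_{j-1}$ and $b=b'_{j-1}$ satisfy $K_jb=vbK_j$. Both commute with $E_j$, the first by \eqref{xx} and the second because there are no nonzero maps between $S_j$ and $L_{j-1}$. So by \eqref{undo}, $b_j=b'_j$ implies $b_{j-1}=b'_{j-1}$. Hence $b_0=b'_0$.

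The second formula follows by the same argument, with $(F_j,E_j,K_j^{-1})$ in place of $(E_j,F_j,K_j)$, $b_0=\phi_i(x^+_{\ast,-1})$ and $b'_j=v^{-j}u^+_{L_j}$. Now $\phi_i\omega$ and $\omega\phi_i$ agree on the generators listed in \ref{gen}.
\end{proof}

\begin{Prop}\label{star}
The homomorphism $\phi_i$ satisfies \eqref{m1}.
\end{Prop}

\begin{proof}
Write $\mathcal E(T_\bullet;z)=\sum_r\theta_rz^r$. The product of \eqref{Mac} over all $x$ shows that $v^r\theta_r$ is the sum of the $\bar u_{\bigoplus S_x(a_x)}$ over the effective divisors of degree $r$. So \eqref{comm} and \ref{lines} give
\begin{equation}\label{theta}
[u^+_{\mo(k\vec c)},-vu^-_{\mo(-l\vec c)}]=\frac{K_\delta^{-l}K_\ast\,\theta_{k+l}}{v-v^{-1}}\qquad(k+l\ge1).
\end{equation}
Take $(k,l)=(0,1)$ and compare with \eqref{xx}. By Lemma \ref{first} we get $\phi_i(h_{\ast,1})=T_1$. Two instances of \eqref{hx} now read
\[
[T_1,u^+_{\mo(-\vec c)}]=[2]u^+_{\mo},\qquad[T_1,u^-_{\mo}]=-[2]K_\delta u^-_{\mo(-\vec c)}.
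\]
The twist by $\vec c$ induces an automorphism of the double Hall algebra fixing $T_1$ and $K_\delta$, so these identities remain true after twisting by any $k\vec c$. Induction with \eqref{hx} gives the stated values of $\phi_i(x^\pm_{\ast,k})$ for $k\ge0$. Then \eqref{xx} and \eqref{theta} give $\phi_i(\psi_{\ast,r})=K_\ast\theta_r$ for all $r\ge1$, that is, $\phi_i(h_{\ast,r})=T_r$. For negative indices apply $\omega$.
\end{proof}

\section{Relations between the branches}\label{sec glue}

Let $\mathbf D_i$ be the subalgebra generated by all $u^\pm_M$ and $K_M^{\pm1}$ with $M\in\mt_{\lambda_i}$. By orthogonality, $\mathbf D_i$ commutes with $\mathbf D_{i'}$ for $i'\ne i$, and with $T^\pm_r-\pi^{\pm i}_{1,r}$.

\begin{Prop}\label{glue}
There is a homomorphism $\Xi:\hU(\Gamma)\to\bDH(\Coh(\X))$ which commutes with $\omega$, has the values stated in Theorem \ref{main} on $\gamma$ and the $K_s$, and satisfies \eqref{m1} and \eqref{m2}. It sends the generators at $[i,j]$ into $\mathbf D_i$.
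\end{Prop}

\begin{proof}
Suppose $n\ge1$. By Proposition \ref{star}, the $\phi_i$ agree on $\gamma$ and on the generators at $\ast$. So they define $\Xi$ on all generators. Commutators with $T^\pm_1$ preserve $\mathbf D_i$. Hence by \ref{gen} the generators at $[i,1]$ go into $\mathbf D_i$, and then so do those at $[i,2]$, $[i,3]$ and so on.

A defining relation involves at most two vertices $s,t$. If both lie in some $\Gamma_i$, the relation holds because $\phi_i$ is a homomorphism. Otherwise they lie on different branches $i\neq i'$. Then $a_{st}=0$, and the relation holds because $\mathbf D_i$ and $\mathbf D_{i'}$ commute.

If $n=0$, let $\X'$ be obtained by giving one rational point the weight $2$. Then $\Coh(\mathbb P^1)$ is the perpendicular category of $S_0$ in $\Coh(\X')$, and the inclusion preserves the sheaves $\mo(k\vec c)$ and $S_x(a)$ \cite{GL2}. By \eqref{D} and the triangular decomposition it induces an embedding of double Hall algebras (cf.\ \cite[\S3]{BS2}). So the relations among the elements in \eqref{m1} follow from those for $\X'$.
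\end{proof}

All relations are now established. It remains to prove \eqref{m3} and \eqref{m4} and to find the image.

\section{The generators in each tube}\label{sec tube}

Fix $i$ again. The formulas to be proved are due to Hubery \cite{H}, as reported in \cite[\S6]{DJX}. We construct elements $\zeta_{l,r}$ for which \eqref{m3} holds by definition, and show that they share with $\pi_{l,r}$ two properties which determine them.

\subsection{Two facts on cyclic quivers}
Put $\bH_l=\bH(\mt_l)$, and let $I_l$ be the ideal spanned by the $u_M$ with $M\ne0$. For $l\ge2$ and a simple object $S$ of $\mt_l$, define a linear operator on $\bH_l$ by
\[
\partial_S\bar u_M=\sum_Ag^M_{AS}\,\bar u_A.
\]
By \eqref{comm}, if $\xi\in\bH_l$ has class $\alpha$, then
\begin{equation}\label{d1}
[\xi,-vu^-_S]\in v^{\langle\alpha,S\rangle}\partial_S(\xi)K_S+\bH_lK_S^{-1}.
\end{equation}
For $M\in\mt_j$ with $j<p$ we have $\Hom(M,S_j)=\Ext^1(M,S_j)=0$. So \eqref{comm} also gives
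\begin{equation}\label{d2}
[\xi,F_j]K_j^{-1}=\partial_{S_j}(\xi)\in\bH_{j+1}\qquad(\xi\in\bH_j).
\end{equation}

The next two lemmas belong to the known structure theory of $\bH_l$ \cite{H1,S1}. We give direct proofs. In both proofs we identify $\mt_l$ with $\rep_0(C_l)$, and $S_j$, $S_j(a)$ refer to that category.

\begin{Lem}\label{cancel}
For $l\ge2$ and every simple object $S$ of $\mt_l$, we have $\partial_S\Pi_l(z)=0$.
\end{Lem}

\begin{proof}
For integers $b\le c$, let $U(b,c)$ be the uniserial object with factors $S_b,\dots,S_{c-1}$ from socle to top. The objects with multiplicity-free socle are the
\[
M_w=\bigoplus_{b=1}^lU(b,w(b)),\qquad w:\Z\to\Z,\quad w(b)\ge b,\quad w(b+l)=w(b)+l.
\]
The multiplicity of $S_c$ in $M_w$ minus that of $S_{c-1}$ is $1-|w^{-1}(c)|$. So $w$ is bijective if $M_w$ has class $r\delta$. The nonzero quotients of $U(b,w(b))$ are the $U(c,w(b))$ with $b\le c<w(b)$, and such a quotient embeds in $U(c,w(c))$ exactly when $w(b)\le w(c)$. Hence
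\[
\dim\End M_w=\#\{(b,c):1\le b\le l,\ b\le c<w(b)\le w(c)\}=rl-\inv(w),
\]
where $\inv(w)$ counts the pairs with $1\le b\le l$, $b<c$ and $w(b)>w(c)$.

Let $S=S_j$. It embeds in $M_w$ if and only if $w(j)>j$, and then its image is unique. Exchanging the values of $w$ at $j+ml$ and $j+1+ml$, for all $m$, is an involution on these $w$. It preserves $M_w/S_j$ and changes $\inv(w)$ by one. So the terms of $\partial_S\Pi_l(z)$ cancel in pairs.
\end{proof}

\begin{Lem}\label{span}
For $l\ge2$, the space $I_l/I_l^2$ is spanned by the $u_S$ with $S$ simple in $\mt_l$ and the $u_{S_{\lambda_i}(r)}$ with $r\ge1$.
\end{Lem}

\begin{proof}
Work modulo $I_l^2$. For $A,B\ne0$, the product $u_Au_B$ expresses $u_{A\oplus B}$ through middle terms of non-split extensions, which have smaller endomorphism algebras. So the indecomposables span.

Let $M=S_j(a)$ with $a\ge2$, let $S$ be its socle, and put $A=M/S$. The product $u_Au_S$ involves exactly $u_M$ and $u_{A\oplus S}$. The product $u_Su_A$ involves exactly $u_{A\oplus S}$ and, if $l\mid a$, $u_{S_{j+1}(a)}$. Thus $u_M\equiv0$ if $l\nmid a$. If $a=rl$, then $u_M$ is a multiple of $u_{S_{j+1}(a)}$, and by iteration of $u_{S_0(rl)}$. The object $S_0(rl)$ of $\rep_0(C_l)$ is $S_{\lambda_i}(r)$.
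\end{proof}

\subsection{The elements $\zeta_{l,r}$}
From now on we denote the generators at $j=[i,j]$ and their images under $\Xi$ by the same letters. Put $y_{j,k}=\gamma^kx^-_{j,k}K_j^{-1}$ and $Y_j=\sum_{k\ge1}y_{j,k}z^k$. Relation \eqref{xx} gives
\begin{equation}\label{hY}
\mathcal E(h_{j,\bullet};z)=1+(v-v^{-1})(E_jY_j-qY_jE_j).
\end{equation}
For $r\ge1$ define $\zeta_{0,r}=0$, $\zeta_{1,r}=\pi_{1,r}$ and
\begin{equation}\label{zeta}
\zeta_{j+1,r}=h_{j,r}+(v^r+v^{-r})\zeta_{j,r}-\zeta_{j-1,r}\qquad(1\le j<p).
\end{equation}
These elements have class $r\delta$, so they commute with $\mathbf T$. For all $k\in\Z$,
\begin{equation}\label{act}
[\zeta_{l,r},x^+_{j,k}]=-\delta_{lj}\frac{[r]}rx^+_{j,k+r},\qquad[\zeta_{l,r},y_{j,k}]=\delta_{lj}\frac{[r]}ry_{j,k+r}.
\end{equation}
For $l=1$ this is \eqref{hx} for $h_{\ast,r}$, because $T_r-\pi_{1,r}$ commutes with $\mathbf D_i$. The general case follows by induction from \eqref{hx} and \eqref{zeta}, since $[2r]=(v^r+v^{-r})[r]$.

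\begin{Lem}\label{central}
(1) We have $\zeta_{l,r}\in\bH_l$, $y_{j,r}=\frac r{[r]}\partial_{S_j}\zeta_{j,r}\in I_{j+1}$ and $h_{j,r}\in I_{j+1}^2$.

(2) Let $l\ge2$ and let $S$ be simple in $\mt_l$. Then $u^\pm_S$ lie in the image of $\Xi$ and commute with $\zeta_{l,r}$.
\end{Lem}

\begin{proof}
(1) Suppose $\zeta_{m,r}\in\bH_m$ for all $r$ and all $m\le j$, as is true for $j=1$. Then \eqref{act} with $k=0$ and \eqref{d2} give the assertion on $y_{j,r}$. Next \eqref{hY} gives the one on $h_{j,r}$, and \eqref{zeta} gives $\zeta_{j+1,r}\in\bH_{j+1}$.

(2) By \eqref{act}, $\zeta_{l,r}$ commutes with the subalgebra generated by $\mathbf T$ and the $x^\pm_{j,k}$ with $1\le j<l$. This subalgebra is $\omega$-stable, lies in the image of $\Xi$ and contains $u_{S_1},\dots,u_{S_{l-1}}$. As $\pi_{1,1}=u_{R_0}$, it contains $y_{1,1}=u_{R_1}$ by (1). By \eqref{d2} it then contains $u_{R_j}=[u_{R_{j-1}},F_j]K_j^{-1}$ for $2\le j<l$.
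\end{proof}

\subsection{Restriction to $\mt_1$}
For $M\in\mt_{\lambda_i}$ with class in $\Z\delta$, put $\rho(u_M)=u_M$ if $M\in\mt_1$ and $\rho(u_M)=0$ otherwise. Suppose $M$ and a subobject $B$ both have class in $\Z\delta$. By \ref{subtube}, $M$ lies in $\mt_1$ if and only if $B$ and $M/B$ do. Thus $\rho$ is an algebra homomorphism from the span of these $u_M$ to $\bH_1$. The only member of $\mathcal M_{l,r\delta}$ in $\mt_1$ is $S_0(rp)$, so
\begin{equation}\label{rhoPi}
\rho(\Pi_l(z))=\Pi_1(v^{1-l}z).
\end{equation}

\begin{Lem}\label{rho}
For $1\le l\le p$ we have $\rho(\mathcal E(\zeta_{l,\bullet};z))=\Pi_1(v^{1-l}z)$.
\end{Lem}

\begin{proof}
An object of $\mt_1$ has only $S_0$ in its top and only $S_1$ in its socle. Hence $\rho(E_jY_j)=0$ for $1\le j<p$, and $\rho(Y_jE_j)=0$ for $2\le j<p$. By \eqref{hY}, $\rho(h_{j,r})=0$ for $j\ge2$.

For $j=1$, put $P=\Pi_1(vz)=\sum_{k\ge0}\bar u_{S_0(kp)}z^k$, and let $\sigma$ stand for the shift $y_{1,k}\mapsto y_{1,k+1}$. By \eqref{act},
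\[
P^{-1}y_{1,0}P=\exp\Big(\sum_{r\ge1}\frac{1-q^r}r(z\sigma)^r\Big)y_{1,0}=\frac{1-qz\sigma}{1-z\sigma}\,y_{1,0}=y_{1,0}-(q-1)Y_1.
\]
Together with \eqref{d2} this gives
\[
(q-1)PY_1=[P,y_{1,0}]=\sum_{k\ge1}\bar u_{S_0(kp-1)}z^k.
\]
Multiply by $E_1$ on the right and apply $\rho$. We have $\rho(\bar u_{S_0(kp-1)}E_1)=v^{-1}\bar u_{S_0(kp)}$, because both sheaves have $q^{k-1}(q-1)$ automorphisms. Therefore
\[
(q-1)\rho(Y_1E_1)=v^{-1}(1-P^{-1}).
\]
Now \eqref{hY} gives $\rho(\mathcal E(h_{1,\bullet};z))=P^{-1}$, that is, $\rho(h_{1,r})=-v^r\pi_{1,r}$. By \eqref{zeta} and induction, $\rho(\zeta_{l,r})=v^{(1-l)r}\pi_{1,r}$.
\end{proof}

\subsection{End of the proof}

\begin{Prop}\label{equal}
We have $\zeta_{l,r}=\pi_{l,r}$ for $0\le l\le p$ and $r\ge1$.
\end{Prop}

\begin{proof}
We may assume $l\ge2$. Let $S$ range over the simple objects of $\mt_l$, and put $J=\sum_S\bH_lu_S$. By \eqref{zeta} and Lemma \ref{central}(1), $\zeta_{l,r}\equiv\frac{[lr]}{[r]}\pi_{1,r}$ modulo $I_l^2$. By \eqref{Mac}, this is congruent to a nonzero multiple of $u_{S_{\lambda_i}(r)}$. So by Lemma \ref{span}, the $u_S$ and the $\zeta_{l,r}$ generate $\bH_l$. As the $\zeta_{l,r}$ commute with the $u_S$, the left ideal $J$ is two-sided. By Lemma \ref{span} again, the $u_{S_{\lambda_i}(r)}$ generate $\bH_l/J$. Hence
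\[
\bH_l=\bH_1+J.
\]

Let $\xi=\sum_M\chi(u_M)\bar u_M$ be a coefficient of $\mathcal E(\zeta_{l,\bullet};z)-\Pi_l(z)$, where $\chi$ is a linear form on $\bH_l$. The first series commutes with $u^-_S$, so $\partial_S$ kills it by \eqref{d1} and the triangular decomposition. By Lemma \ref{cancel}, $\partial_S$ kills the second. Thus $\partial_S\xi=0$ for all $S$. This says that $\chi(u_Au_S)=0$ for all $A$ and $S$, so $\chi(J)=0$. By \eqref{rhoPi} and Lemma \ref{rho}, $\rho(\xi)=0$, so $\chi(\bH_1)=0$. Therefore $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Xi$ from Proposition \ref{glue}. Formula \eqref{m3} follows from \eqref{zeta}, Proposition \ref{equal} and $\omega$. Next, Lemma \ref{central}(1) gives
\[
y_{j,1}=\partial_{S_j}\pi_{j,1}=\frac{v^{1-j}}{1-q}\sum_{M\in\mathcal M_{j,\delta},\ S_j\subset M}(-1)^{\dim\End M}\bar u_{M/S_j}.
\]
An object of class $\delta$ or $\delta-[S_j]$ in the tube is determined by the set $\Sigma\subset\{1,\dots,p\}$ of indices in its socle, and its endomorphism algebra is $\Fq^{|\Sigma|}$. For class $\delta$, any nonempty $\Sigma$ occurs. For class $\delta-[S_j]$, the conditions are $j\notin\Sigma$ and $j+1\in\Sigma$. In the sum above, passing to $M/S_j$ replaces $j$ by $j+1$ and preserves $|\Sigma|$. So $N=M/S_j$ runs once through $\mathcal M_{j+1,\delta-[S_j]}$, and its term is $(1-q)^{\dim\End N}u_N$. Hence $y_{j,1}K_j=\eta^+_{i,j}$. This and its image under $\omega$ are \eqref{m4}.

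Finally, $\Xi$ sends the generators listed in \ref{gen} into $\mathbf{DC}(\Coh(\X))$. Its image contains $\mathbf T$, and it contains the other generators of $\mathbf{DC}(\Coh(\X))$ by \eqref{m1} and Lemma \ref{central}(2) with $l=p$.
\end{proof}

\section{A remark on derived equivalences}\label{sec rem}

A weighted projective line with a single weight $p$ is derived equivalent to an acyclic quiver whose graph is a cycle with $p+1$ vertices \cite{GL}. The objects $\mo,S_1,\dots,S_{p-1},\mo(-\vec x)[1]$ correspond to the simple representations. Proposition \ref{Chev} is therefore what the Ringel--Green--Xiao theorem and Cramer's derived invariance of double Hall algebras \cite{C,BP} predict, and the shape of $w_4,w_5$ in Lemma \ref{A2} comes from Cramer's formula. That lemma makes both theorems unnecessary here.

It is observed in \cite[9.2]{DJX} that in types $D$ and $E$ no derived equivalence with a quiver makes $\Xi$ compatible with the Drinfeld--Beck isomorphism. This does not obstruct our argument. Each chain $\Gamma_i$ has its own extending object $\mo(-\vec x_i)[1]$, and no relation between two of these objects is needed.

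\end{document}
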